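\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Oc}{{\mathbb O}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\bf Non-integrability of the Octonionic Nahm Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We settle the integrability problem for the octonionic Nahm equations, the
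one-dimensional reduction of the $Spin(7)$ instanton equations. They are
solvable by elliptic functions and quadratures for $\su(2)$. For every other
compact simple Lie algebra we prove that they are not meromorphically
integrable, that they fail the Painlev\'e property, and that no $C^2$ first
integral distinguishes two solutions on a half-line. We determine all
conservation laws given by traces in matrices of arbitrary size: they are
generated by seven linear and seven cubic ones. We also show that the $L^2$
metric on the moduli space of solutions on an interval is not K\"ahler for any
complex structure.
\end{abstract}

\section{Introduction}

Nahm's equations $\dot T_1=[T_2,T_3]$, $\dot T_2=[T_3,T_1]$,
$\dot T_3=[T_1,T_2]$ owe their place in geometry to two structures. One is a
Lax pair, whose spectral curve linearizes the flow and underlies the
construction of monopoles \cite{Hitchin}. The other is the hyperk\"ahler metric
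on their moduli spaces, which include the cotangent bundles and adjoint orbits
of complex Lie groups \cite{Kr1} \cite{Kr2}.

The equations are written in terms of the cross product of $\R^3$, and there is
just one other non-zero cross product, that of $\R^7$. If $\varphi_{ijk}$ are
its structure constants, one obtains the {\em octonionic Nahm equations}
\begin{equation}\label{eq:nahm}
\dot X_i=\frac12\sum_{j,k}\varphi_{ijk}[X_j,X_k],\qquad i=1,\dots,7,
\end{equation}
for seven functions with values in a compact Lie algebra $\g$ \cite{GT}. Their
solutions are the $Spin(7)$ instantons \cite{CDFN} \cite{Ward} which depend on
one coordinate only. Cherkis proposed them as one side of an octonionic Nahm
transform \cite{Cherkis}, and a twisted version appears in the boundary
conditions of Haydys--Witten theory \cite{Bleher}.

Several special reductions of (\ref{eq:nahm}) are known to be integrable.
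Fairlie and Ueno \cite{FU} found a seven-dimensional top which is solvable by
quadratures. Further reductions were studied by Sfetsos \cite{Sfetsos}, and a
Lax pair for a six-dimensional one was given by Ivanov \cite{Ivanov}. Baker and
Fairlie \cite{BF} constructed large families of explicit solutions. For
$\g=\su(2)$ the full system occurs in the constructions of calibrated
submanifolds by Joyce \cite{Joyce} and Lotay \cite{Lotay}, and it can be solved
explicitly. On the other hand, the twistor methods of the classical theory are
not available (see \cite{He}), which suggests that these cases are exceptional.
As far as we know, the following has remained undecided.

\begin{quote}
{\bf Problem:} Are the octonionic Nahm equations integrable? Do they have a Lax
pair with a non-trivial spectral curve, and what are their conserved
quantities?
\end{quote}

In this paper we show that the equations are not integrable as soon as $\g$ has
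a simple ideal of rank at least two. This holds in the sense of the Painlev\'e
property, and in the sense of commuting flows and first integrals. We also show
that no spectral curve can play the role it has in the classical theory, and we
list all conserved trace polynomials.

Our approach starts from the equilibria of (\ref{eq:nahm}), which are the
commuting $7$-tuples. At an equilibrium, each root of $\g$ determines a vector
$\lambda\in\R^7$, together with modes which grow like $e^{|\lambda|t}$ and
modes which decay like $e^{-|\lambda|t}$. A growing mode and a decaying mode
are in resonance, and their product drives the equilibrium in a direction
perpendicular to $\lambda$. In dimension three this product vanishes, since the
cross product of two vectors in $\lambda^\perp$ is parallel to $\lambda$. In
dimension seven it takes every value in $\lambda^\perp$. That resonant
interactions obstruct conservation laws is an idea of Poincar\'e, which is also
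familiar from the work of Coleman and Mandula \cite{CM} and of Zakharov and
Schulman \cite{ZS}. Here it is strong enough to give a classification.

Section 2 collects the basic properties of the equations, including seven cubic
first integrals. In Section 3 we prove that, for simple $\g$ of rank at least
two, every $C^2$ first integral takes a single value on all solutions defined
on a half-line. Section 4 treats $\g=\fu(N)$. We prove that every invariant
polynomial first integral of degree less than $N$ is a polynomial in the traces
$\Tr X_i$ and the cubic integrals.

In Section 5 we write down exact solutions involving Bessel functions, and
deduce the two non-integrability theorems. Section 6 turns to the second
classical structure. He \cite{He} showed that the moduli space of solutions on
an interval is a smooth manifold, that the seven natural complex structures do
not descend to it, and asked whether some other complex structure is compatible
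with its $L^2$ metric. We prove that none makes the metric K\"ahler.

\section{The octonionic Nahm equations}

This section fixes notation and records some elementary facts. Let
$V=\operatorname{Im}\Oc$, with orthonormal basis $e_1,\dots,e_7$, cross product
$\times$ and $3$-form $\varphi(u,v,w)=\ip{u\times v}{w}$. All products are
extended complex multilinearly to $V_\C$. The basic identity is
\begin{equation}\label{eq:chi}
u\times(v\times w)=\chi(u,v,w)-\ip uv w+\ip uw v,
\end{equation}
where $\chi$ is a non-zero alternating $V$-valued form (see \cite{SW}). It
implies $|u\times v|=|u\wedge v|$ for real vectors, $\chi(u,v,u\times v)=0$, and
\begin{equation}\label{eq:polar}
u\times(v\times w)+v\times(u\times w)=-2\ip uv w+\ip uw v+\ip vw u .
\end{equation}
For a real unit vector $n$, the map $J=n\times\cdot\,$ is a complex structure
on $n^\perp$. If $a,b\perp n$, then $J(a\times b)=\chi(n,a,b)$, and
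(\ref{eq:chi}) gives
\begin{equation}\label{eq:J}
a\times Jb=-J(a\times b)+\ip ab n,\qquad Ja\times b=-J(a\times b)-\ip ab n .
\end{equation}

Let $G$ be a compact connected Lie group, and fix an invariant inner product on
its Lie algebra $\g$. We write $X=\sum X_i\otimes e_i\in\g\otimes V$ and define
a commutative product by
$$(\xi\otimes u)\circ(\eta\otimes v)=[\xi,\eta]\otimes(u\times v).$$
Then (\ref{eq:nahm}) reads $\dot X=\frac12X\circ X$. It is invariant under
$G\times G_2$, and it is the gradient flow of the cubic
$\Phi(X)=\frac16\ip{X\circ X}{X}$. Along a solution,
\begin{equation}\label{eq:monotone}
\frac{d}{dt}\Phi=|\dot X|^2,\qquad \frac{d}{dt}|X|^2=6\Phi .
\end{equation}
A {\em first integral} is a function on $\g\otimes V$ which is constant along
all solutions.

\begin{pro}\label{pro:cubic}
The equilibria of (\ref{eq:nahm}) are the commuting $7$-tuples. The seven
components $\Theta_1,\dots,\Theta_7$ of
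$$\Theta(X)=\sum_{i,j,k}\ip{X_i}{[X_j,X_k]}\,\chi(e_i,e_j,e_k)$$
are first integrals.
\end{pro}
\pf By the Jacobi identity, $R_{ijkl}=\ip{[X_i,X_j]}{[X_k,X_l]}$ is an
algebraic curvature tensor. It is therefore a linear combination of tensors
$(u\wedge v)\otimes(u\wedge v)$. We have
$$|\dot X|^2=\frac14\sum R_{ijkl}\ip{e_i\times e_j}{e_k\times e_l},\qquad
\dot\Theta=\frac32\sum R_{ijkl}\,\chi(e_i\times e_j,e_k,e_l).$$
Since $|u\times v|=|u\wedge v|$, the first expression equals
$\sum_{i<j}R_{ijij}=\sum_{i<j}|[X_i,X_j]|^2$. Since $\chi(u\times v,u,v)=0$,
the second vanishes. \qed

Thus every equilibrium lies in $\ft\otimes V$ for some Cartan subalgebra $\ft$.
For the classical equations, the identities (\ref{eq:monotone}) were used in
\cite[Section 5]{Xu} to characterize convergent trajectories by the sign of
$\Phi$. We adapt that argument.

\begin{pro}\label{pro:half}
A solution defined on an infinite half-line has an equilibrium in its closure.
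\end{pro}
\pf Since $-X(-t)$ is also a solution, we may assume that $X$ is non-zero and
defined on $(-\infty,0]$. Put $E=|X|^2$. By (\ref{eq:monotone}),
$\dot E^2\le4E|\dot X|^2=\frac23E\ddot E$, which says that $E^{-1/2}$ is
concave. A positive concave function on $(-\infty,0]$ is non-increasing. Hence
$X$ is bounded and $\Phi\ge0$ along it. It follows that
$\int_{-\infty}^0|\dot X|^2dt\le\Phi(X(0))$. So there is a sequence of times
along which $X$ converges and $\dot X\to0$. \qed

\section{First integrals and commuting tuples}

For the classical equations with $\g=\fu(N)$, the spectral curve of a solution
on a half-line determines the joint eigenvalues of its limit. The aim of this
section is to show that nothing of the kind happens in dimension seven.

\begin{thm}\label{thm:equil}
Let $\g$ be simple of rank at least two, and let $f$ be a first integral of
class $C^2$. Then $f$ is constant on the set of commuting $7$-tuples.
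\end{thm}

No invariance of $f$ is assumed. We first compute the resonant term. Fix a
Cartan subalgebra $\ft$. For a root $\alpha\in\ft^*$, let $h_\alpha\in\ft$ be
the dual vector, and choose orthonormal $p,q\in\g$ with
$$[h,p]=\alpha(h)q,\qquad [h,q]=-\alpha(h)p\quad(h\in\ft),\qquad [p,q]=h_\alpha .$$
We denote the span of $h_\alpha,p,q$ by $\su(2)_\alpha$. We also write $\alpha$
for the induced map $\ft\otimes V\to V$.

\begin{lem}\label{lem:drift}
Let $\tau\in\ft\otimes V$ and suppose that $\lambda=\alpha(\tau)\ne0$. Then
$df_\tau(h_\alpha\otimes v)=0$ for all $v\perp\lambda$.
\end{lem}
\pf Expand the identity $df_X(X\circ X)=0$ at $X=\tau+\epsilon Y$. The terms of
order $\epsilon^2$ give $2\,d^2f_\tau(Y,\tau\circ Y)+df_\tau(Y\circ Y)=0$. By
polarization,
\begin{equation}\label{eq:second}
d^2f_\tau(U,\tau\circ S)+d^2f_\tau(S,\tau\circ U)+df_\tau(U\circ S)=0
\end{equation}
for all $U,S$. Put $n=\lambda/|\lambda|$, and for $a,b\in n^\perp$ take
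$$U=p\otimes a+q\otimes Ja,\qquad S=p\otimes b-q\otimes Jb .$$
Then $\tau\circ U=|\lambda|U$ and $\tau\circ S=-|\lambda|S$, so the first two
terms of (\ref{eq:second}) cancel. By (\ref{eq:J}),
$$U\circ S=-h_\alpha\otimes(a\times Jb+Ja\times b)=2h_\alpha\otimes J(a\times b).$$
Given $v\perp n$, choose a unit vector $a$ orthogonal to $n,v,Jv$, and put
$b=v\times a$. Then $b\perp n$ and $a\times b=v$. Hence $J(a\times b)$ takes
every value in $n^\perp$. \qed

\noindent{\bf Proof of Theorem \ref{thm:equil}.} There are three steps.

(1). {\em On $\ft\otimes V$, the function $f$ depends only on $|\tau|^2$.}

Let $\gamma\in\ft\otimes V$ be the gradient of $f|_{\ft\otimes V}$ at $\tau$.
For $\tau$ in a dense open set, $\alpha(\tau)$ and $\beta(\tau)$ are linearly
independent whenever the roots $\alpha,\beta$ are. For such $\tau$, Lemma
\ref{lem:drift} gives $\alpha(\gamma)=c_\alpha\alpha(\tau)$ with
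$c_\alpha\in\R$. If $\alpha,\beta$ are adjacent simple roots, then
$\alpha+\beta$ is a root, and so $c_\alpha=c_{\alpha+\beta}=c_\beta$. The Dynkin
diagram is connected, so $\gamma$ is a multiple of $\tau$. By continuity this
holds for all $\tau\neq0$. Thus $f(\tau)=\vartheta_\ft(|\tau|^2)$, where
$\vartheta_\ft$ is continuous on $[0,\infty)$ and $C^2$ on $(0,\infty)$.

(2). {\em The function $\vartheta=\vartheta_\ft$ is independent of $\ft$.}

If two Cartan subalgebras have a non-zero intersection, their functions agree.
For $g\in G$ and $k\in\exp\su(2)_\alpha$, the subalgebras
$\operatorname{Ad}_g\ft$ and $\operatorname{Ad}_{gk}\ft$ both contain
$\operatorname{Ad}_g\ker\alpha$, which is non-zero since the rank is at least
two. The subgroups $\exp\su(2)_\alpha$ generate $G$, and all Cartan subalgebras
are conjugate. So $f(X)=\vartheta(|X|^2)$ at every equilibrium.

(3). {\em The function $\vartheta$ is constant.}

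Let $s>0$ and choose $z\in\ker\alpha\otimes V$ with $|z|^2=s$. For
$Y\in\su(2)_\alpha\otimes V$ we have $df_{z+\epsilon Y}(Y\circ Y)=0$ for all
$\epsilon$. Differentiating in $\epsilon$, we see that $H(Y)=d^2f_z(Y,Y)$ is a
first integral of the equations for $\su(2)_\alpha$. If $Y=\xi\otimes v$, then
$z+\epsilon Y$ is an equilibrium, and hence $H(Y)=2\vartheta'(s)|Y|^2$. There
is an orthonormal basis of $\su(2)_\alpha\otimes V$ consisting of such
elements, so $H$ has the same trace as $2\vartheta'(s)|Y|^2$. The group
$SO(3)\times G_2$ acts irreducibly on this space and preserves the equations.
Averaging $H$ over it, we find that $2\vartheta'(s)|Y|^2$ is a first integral.
By (\ref{eq:monotone}), $\vartheta'(s)=0$. \qed

A {\em Lax pair} consists of matrix-valued functions $L,M$ on $\g\otimes V$,
possibly depending on a spectral parameter, such that $\dot L=[M,L]$ along
every solution. The coefficients of the characteristic polynomial of $L$ are
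then first integrals. Together with Proposition \ref{pro:half}, the theorem
gives the following.

\begin{cor}
Let $\g$ be simple of rank at least two, and let $L,M$ be a Lax pair of any
size with $L$ of class $C^2$. Then $\det(\eta-L(X))=\det(\eta-L(0))$ along
every solution defined on an infinite half-line.
\end{cor}

\section{The case of $\g=\fu(N)$}

We now determine the conservation laws which can be written in terms of traces.
For the classical equations there are infinitely many, namely the coefficients
of $\Tr A(\zeta)^d$ for the Lax matrix $A(\zeta)$ and all $d\geq1$. In dimension
seven there are fourteen.

\begin{thm}\label{thm:traces}
Every $U(N)$-invariant polynomial first integral on $\fu(N)\otimes V$ of degree
less than $N$ is a polynomial in $\Tr X_1,\dots,\Tr X_7$ and
$\Theta_1,\dots,\Theta_7$.
\end{thm}

Let ${\cal C}_d$ be the space of $d$-linear forms on $V_\C$ which are invariant
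under cyclic permutations. To $C\in{\cal C}_d$ we associate the function
$$f_C(X)=\sum C(e_{i_1},\dots,e_{i_d})\Tr(X_{i_1}\cdots X_{i_d}).$$
Since $\dot X_i=\sum\varphi_{ijk}X_jX_k$, we have $\dot f_C=f_{DC}$, where
$DC\in{\cal C}_{d+1}$ is given by
\begin{equation}\label{eq:D}
DC(v_0,\dots,v_d)=\frac{d}{d+1}\sum_{j\bmod(d+1)}
C(v_j\times v_{j+1},v_{j+2},\dots,v_{j+d}).
\end{equation}
The main work is to compute the kernel of $D$.

\begin{pro}\label{pro:kernel}
Suppose that $0\neq C\in{\cal C}_d$, $d\ge2$ and $DC=0$. Then $d=3$ and
$C=\ip{\chi}{e}$ for some $e\in V_\C$.
\end{pro}

The proof needs three lemmas, in which we assume that $d\geq 2$ and $DC=0$.
Write $x^m$ for the vector $x$ repeated $m$ times, and define
$$F_k(x_1,y_1,\dots,x_k,y_k)=\sum_{m_1+\dots+m_k=d-k}
C(x_1^{m_1},y_1,\dots,x_k^{m_k},y_k),\qquad m_j\geq0 .$$
This is polynomial in the $x_j$, linear in each $y_j$, and invariant under
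cyclic permutations of the pairs $(x_j,y_j)$. Also $F_d=C$, and $F_k=0$ for
$k>d$. One may think of the $x_j$ as the vertices of a polygon, with $y_j$
attached to the edge from $x_j$ to $x_{j+1}$. The $F_k$ are essentially the
Taylor coefficients of $f_C$ at diagonal matrices. Indices are taken modulo
$k$, and we put $\lambda_j=x_j-x_{j+1}$.

\begin{lem}\label{lem:relations}
We have $F_1=0$. For $k\ge2$,
\begin{equation}\label{eq:gauge}
F_k(x_1,\lambda_1,x_2,y_2,\dots)=F_{k-1}(x_1,y_2,\dots)-F_{k-1}(x_2,y_2,\dots),
\end{equation}
\begin{equation}\label{eq:Ek}
\sum_{j}F_k(\dots,x_j,\lambda_j\times y_j,x_{j+1},\dots)
+\sum_{j}F_{k-1}(\dots,x_j,y_j\times y_{j+1},x_{j+2},\dots)=0 .
\end{equation}
Moreover $F_2(x,y,x,y')=0$.
\end{lem}
\pf Apply Theorem \ref{thm:equil} to the real and imaginary parts of $f_C$ on
$\su(3)\otimes V$, and evaluate on diagonal matrices. The polynomial
$c(x)=C(x^d)$ satisfies $c(x_1)+c(x_2)+c(x_3)=0$ whenever $x_1+x_2+x_3=0$. So
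$c$ is additive, and it vanishes since $d\ge2$. Its derivative at $x$ in the
direction $y$ is $d\cdot F_1(x,y)$. Hence $F_1=0$.

Equation (\ref{eq:gauge}) follows from the telescoping identity
$$\sum_{m+m'=r}x_1^{\otimes m}\otimes(x_1-x_2)\otimes x_2^{\otimes m'}
=x_1^{\otimes(r+1)}-x_2^{\otimes(r+1)}.$$
For (\ref{eq:Ek}), sum the equations
$DC(x_1^{m_1},y_1,\dots,x_k^{m_k},y_k)=0$ over $\sum m_j=d+1-k$, and sort the
terms of (\ref{eq:D}) by the adjacent pair which is multiplied. A pair
$(x_j,x_j)$ gives zero. The pairs $(x_j,y_j)$ and $(y_j,x_{j+1})$ give the first
sum. The pairs $(y_j,y_{j+1})$, which occur when $m_{j+1}=0$, give the second.

Finally, (\ref{eq:gauge}) shows that $F_2(x+\epsilon y,y,x,y')=0$ for
$\epsilon\ne0$, and we let $\epsilon\to0$. \qed

For a real vector $\lambda=rn$ with $r>0$ and $|n|=1$, there is a Hermitian
orthogonal decomposition
\begin{equation}\label{eq:modes}
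V_\C=\C n\oplus T^+\oplus T^-,
\end{equation}
in which $\lambda\times\cdot\,$ acts by $0$, $ir$ and $-ir$ respectively. The
spaces $T^\pm$ are three-dimensional, isotropic and conjugate to one another.
From (\ref{eq:J}) we obtain
\begin{equation}\label{eq:types}
T^+\times T^+\subset T^-,\qquad a\times b=i\ip ab n\quad(a\in T^+,\ b\in T^-).
\end{equation}

\begin{lem}\label{lem:polygon}
If $F_2=0$, then $C=0$.
\end{lem}
\pf It suffices to show that $F_{k-1}=0$ implies $F_k=0$ when $k\ge3$. The side
lengths of $k$-gons in $V$ fill a set with non-empty interior in $\R^k$. Hence
there is a non-empty open set of real $(x_1,\dots,x_k)$ on which all
$\lambda_j$ and all sums $\sum\pm|\lambda_j|$ are non-zero. At such a point, let
each $y_j$ be an eigenvector of $\lambda_j\times\cdot\,$. If some $y_j$ is a
multiple of $\lambda_j$, then $F_k$ vanishes by (\ref{eq:gauge}). Otherwise
(\ref{eq:Ek}) reads $i(\sum\pm|\lambda_j|)F_k=0$. So the polynomial $F_k$ is
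zero. \qed

For $k=2$ the two sides have equal length, and this argument fails. We control
the resonant part of $F_2$ by using quadrilaterals with three coincident
vertices.

\begin{lem}\label{lem:soft}
The polynomial $F_2(z,y,x,y')$ has degree at most one in $z$, and degree at most
one in $x$.
\end{lem}
\pf Fix real $z\ne x$, and use (\ref{eq:modes}) for $\lambda=z-x=rn$. Put
$Q(y,y')=F_2(z,y,x,y')$. By (\ref{eq:gauge}), $Q(n,\cdot)=Q(\cdot,n)=0$. By
(\ref{eq:Ek}), $Q(\lambda\times y,y')=Q(y,\lambda\times y')$, and so
$Q(T^\pm,T^\mp)=0$.

Let $a,y'\in T^+$. Since $\dim T^+=3$, there is $y\in T^+$ of Hermitian norm
one which is Hermitian orthogonal to both. Put $b=\bar y\in T^-$, so that
$\ip by=1$ and $\ip ba=\ip b{y'}=0$. By (\ref{eq:types}) and (\ref{eq:polar}),
$$a\times b=0,\qquad b\times y'=0,\qquad y\times a\in T^-,\qquad
(y\times a)\times b=2a .$$
Apply (\ref{eq:Ek}) with $k=4$ to $(z,y,x,a,x,b,x,y')$. The edge vectors are
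$\lambda,0,0,-\lambda$, so the terms involving $F_4$ cancel. What remains is
$$F_3(z,y\times a,x,b,x,y')+F_3(x,a,x,b,x,y'\times y)=0 .$$
Next apply (\ref{eq:Ek}) with $k=3$ to $(z,y\times a,x,b,x,y')$. The term in
which the vertex $z$ is omitted vanishes by the last assertion of Lemma
\ref{lem:relations}, and we get
$$-2ir\,F_3(z,y\times a,x,b,x,y')+2Q(a,y')=0 .$$
Combining the two equations,
$$Q(a,y')=-ir\,F_3(x,a,x,b,x,y'\times y).$$
Hence $|Q(a,y')|\le K(x)\,r\,|a|\,|y'|$, with $K(x)$ independent of $z$.
Replacing $i$ by $-i$ gives the same bound on $T^-$. Thus, for each fixed $x$,
the polynomial $F_2(z,\cdot,x,\cdot)$ grows at most linearly in $z$. The
statement about $x$ follows by cyclic symmetry. \qed

\noindent{\bf Proof of Proposition \ref{pro:kernel}.} By Lemma
\ref{lem:polygon}, $F_2\neq0$. It is homogeneous of degree $d-2$ in $(z,x)$, so
Lemma \ref{lem:soft} gives $d\le4$. If $d=2$, then $C=F_1=0$, which is excluded.

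If $d=4$, then $F_2(z,y,0,y')=C(z,z,y,y')$ vanishes by Lemma \ref{lem:soft}. So
$C$ is skew in its first two arguments, and by cyclic invariance it is
alternating. A cyclic permutation of four letters is odd, so again $C=0$.

Hence $d=3$. Now $0=F_2(x,y,x,y')=C(x,y,y')+C(y,x,y')$, so $C$ is a $3$-form.
The equation $DC(u,v,u,v)=0$ reads $C(u,v,u\times v)=0$. In other words, $C$
vanishes on all associative $3$-planes. The $3$-forms with this property form a
$G_2$-submodule of
$\Lambda^3=\Lambda^3_1\oplus\Lambda^3_7\oplus\Lambda^3_{27}$, a sum of three
inequivalent irreducible modules \cite{Bryant}. The summand $\Lambda^3_7$
consists of the forms $\ip\chi e$. The other two consist of the forms
$$\varphi(A\cdot,\cdot,\cdot)+\varphi(\cdot,A\cdot,\cdot)+\varphi(\cdot,\cdot,A\cdot),$$
with $A$ scalar, respectively symmetric and traceless. The value of this form
on an associative plane is the trace of the quadratic form $A$ on that plane.
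In neither case does it vanish identically. So $C\in\Lambda^3_7$. \qed

\noindent{\bf Proof of Theorem \ref{thm:traces}.} Put
${\cal C}=\bigoplus_{d\ge1}{\cal C}_d$. By the theorems of Procesi
\cite{Procesi} and Razmyslov \cite{Raz}, the map $C\mapsto f_C$ identifies the
symmetric algebra $S({\cal C})$ with the algebra of invariant polynomials in
all degrees up to $N$. It therefore suffices to find the kernel of $D$,
extended to $S({\cal C})$ as a derivation.

By Propositions \ref{pro:cubic} and \ref{pro:kernel}, the kernel of $D$ on
$\cal C$ is ${\cal K}={\cal C}_1\oplus\Lambda^3_7$. The $G_2$-module
${\cal C}_2$ has irreducible summands of dimensions $1$ and $27$, so
$D{\cal C}_2\cap\Lambda^3_7=0$. Hence ${\cal C}={\cal K}\oplus{\cal C}'$ for a
graded $D$-invariant subspace ${\cal C}'$ on which $D$ is injective.

The induced operator on ${\cal C}'^{\otimes m}$ is injective for every $m\ge1$.
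Indeed, take the part of a non-zero tensor which has the highest degree in the
first factor. Its image under $D\otimes1\otimes\dots\otimes1$ is non-zero, and
no other term can cancel it. So the kernel of $D$ on
$S({\cal K})\otimes S({\cal C}')$ is $S({\cal K})$. \qed

\begin{cor}
Let $L$ be a block matrix whose blocks are non-commutative polynomials in
$X_1,\dots,X_7$, and suppose that $L$ satisfies a Lax equation for every $N$.
Then each $\Tr L^m$ is an affine function of the $\Tr X_i$ and the $\Theta_i$.
If the blocks have no constant terms, then $L(X)$ is nilpotent for all $X$.
\end{cor}
\pf Up to a constant, $\Tr L^m=f_C$ for some $C\in{\cal C}$ independent of $N$.
Taking $N$ large, we see that $DC=0$. If there are no constant terms,
Proposition \ref{pro:kernel} gives $\Tr L^m=0$ for all $m\ge4$. \qed

\section{Solutions in complex time and differential Galois groups}

We return to an arbitrary compact Lie algebra $\g$, and study the analytic
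continuation of solutions in $t$. Even for the classical equations, a solution
may change by a gauge transformation when it is continued around a pole. For
this reason the Painlev\'e property should also be tested on invariant
polynomials.

\begin{thm}\label{thm:painleve}
The following are equivalent:
\begin{enumerate}
\item every simple ideal of $\g$ is isomorphic to $\su(2)$;
\item every $\g$-valued solution of (\ref{eq:nahm}) extends meromorphically to
$\C$;
\item every $G$-invariant polynomial, evaluated on any $\g$-valued solution,
extends meromorphically to $\C$.
\end{enumerate}
\end{thm}

The solvable case rests on a reduction to the three-wave system, for which see
\cite{Joyce} \cite{Lotay} \cite{Ivanov}. We include the short argument.

\begin{lem}\label{lem:su2}
For $\g=\su(2)$, every solution is obtained from a Weierstrass function
(possibly degenerate) by quadratures, and extends meromorphically to $\C$.
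\end{lem}
\pf Write $X=\sum_{j=1}^3\sigma_j\otimes u_j$, where
$[\sigma_1,\sigma_2]=\sigma_3$ and cyclically. The equations become
$\dot u_1=u_2\times u_3$ and cyclically. After rotating the $\sigma_j$, we may
assume that the initial vectors $u_j(0)$ are mutually orthogonal. Choose a unit
vector $n$ orthogonal to them and to their three cross products. Then the
$u_j(0)$ are Hermitian orthogonal in $(n^\perp,J)$. So there is a unitary basis
$f_1,f_2,f_3=f_1\times f_2$ with $u_j(0)\in\C f_j$. By (\ref{eq:J}), the
solution is $u_j=z_jf_j$, where $\dot z_1=\overline{z_2z_3}$ and cyclically.

It follows that $A=\operatorname{Im}(z_1z_2z_3)$ is constant, and that
$|z_j|^2=r+c_j$ with constants $c_j$ and
$\dot r=2\operatorname{Re}(z_1z_2z_3)$. Therefore
$$\dot r^2=4\prod_j(r+c_j)-4A^2,\qquad
\ddot r=2\sum_{j<k}(r+c_j)(r+c_k),\qquad
\frac{\dot z_j}{z_j}=\frac{\dot r-2iA}{2(r+c_j)},$$
the last unless $z_j\equiv0$. Thus $r$ is a Weierstrass function up to a
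constant. At a pole of $r$, the function $\dot z_j/z_j$ has a simple pole with
residue $-1$. A zero of $r+c_j$ is simple, with $\dot r=\pm2iA$, if $A\ne0$,
and it is double if $A=0$. In either case $\dot z_j/z_j$ has at most a simple
pole there, with residue $0$ or $1$. Hence $z_j$ extends meromorphically. The
same applies to $\bar z_j$, with $A$ replaced by $-A$. \qed

Now suppose that $\g$ has a simple ideal of rank at least two, and let $\alpha$
be a long root of that ideal. In the notation of Section 3, put
$$\sigma_1=h_\alpha/|h_\alpha|^2,\qquad\sigma_2=p/|h_\alpha|,\qquad
\sigma_3=q/|h_\alpha|.$$
Then $[\sigma_1,\sigma_2]=\sigma_3$ and cyclically, and $\sigma_2-i\sigma_3$ is
a root vector for $\alpha$. Some root other than $\pm\alpha$ is not orthogonal
to $\alpha$. As $\alpha$ is long, this gives a root $\beta$ with
$\beta(\sigma_1)=\frac12$, and $\alpha+\beta$ is not a root. Let $w\in\g_\C$ be
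a root vector for $\beta$, and choose $h\in\ker\alpha$ with $\beta(h)=1$. Thus
\begin{equation}\label{eq:w}
[\sigma_1,w]=\tfrac i2w,\qquad[\sigma_2,w]=i[\sigma_3,w],\qquad[h,w]=iw,\qquad
[h,\sigma_j]=0 .
\end{equation}
Choose the basis of $V$ so that $e_1\times e_2=e_3$, and put
$$\sigma=\sum_{j=1}^3\sigma_j\otimes e_j,\qquad
X^0(t)=-\frac\sigma t+h\otimes e_4,\qquad
y_0=e_2-ie_3,\qquad y_1=ie_4\times y_0 .$$
Clearly $X^0$ solves (\ref{eq:nahm}).

\begin{pro}\label{pro:bessel}
Suppose that the functions $a(t),b(t)$ satisfy
\begin{equation}\label{eq:bessel}
\dot a=\frac a{2t}+b,\qquad\dot b=a-\frac b{2t}.
\end{equation}
Then $Y=w\otimes(ay_0+by_1)$ solves the variational equation
$\dot Y=X^0\circ Y$, and $X^0+Y$ is an exact $\g_\C$-valued solution of
(\ref{eq:nahm}). One may take $a=\sqrt t\,K_0(t)$ and $b=-\sqrt t\,K_1(t)$,
where $K_0,K_1$ are the modified Bessel functions.
\end{pro}
\pf By (\ref{eq:w}),
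$$\sigma\circ(w\otimes y)=\tfrac i2\,w\otimes(e_1\times y)
+i[\sigma_3,w]\otimes(y_0\times y).$$
We have $e_1\times y_0=iy_0$, and (\ref{eq:polar}) gives
$e_1\times y_1=-iy_1$, $y_0\times y_1=0$ and $ie_4\times y_1=y_0$. So
multiplication by $\sigma$ acts on $w\otimes y_0$ by $-\frac12$ and on
$w\otimes y_1$ by $\frac12$. Multiplication by $h\otimes e_4$ exchanges these
two vectors. This proves the first assertion, and the second follows from
$Y\circ Y=0$. The substitution $a=\sqrt t\,K$, $b=\sqrt t\,\dot K$ turns
(\ref{eq:bessel}) into Bessel's equation $\ddot K+\dot K/t=K$. \qed

\noindent{\bf Proof of Theorem \ref{thm:painleve}.} The equations split over
the simple ideals of $\g$, and the central part of a solution is constant. So
(1) implies (2) by Lemma \ref{lem:su2}, and (2) obviously implies (3).

Suppose that (1) fails, and let $Y$ be the Bessel solution of Proposition
\ref{pro:bessel}. Let $X^\epsilon$ be the solution with
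$X^\epsilon(1)=X^0(1)+\epsilon\,(Y(1)+\overline{Y(1)})$. It is $\g$-valued for
real $\epsilon$ and $t$. For small complex $\epsilon$, it continues once around
the circle $|t|=1$ and depends holomorphically on $\epsilon$.

Consider the invariant polynomial $\rho(X)=\sum_{j=5}^7\ip{X_j}{X_j}$. The
components of $X^0$ and $y_0$ along $e_5,e_6,e_7$ vanish, while $y_1$ lies in
their span. Since $\ip ww=0$, for $t$ near $1$ we get
$$\rho(X^\epsilon(t))=2\epsilon^2\ip w{\bar w}\ip{y_1}{\bar y_1}\,tK_1(t)^2
+O(\epsilon^3).$$
Continuation around the circle adds to $K_1$ a non-zero multiple of the
independent Bessel function $I_1$. So it changes the coefficient of
$\epsilon^2$. Hence $\rho(X^\epsilon(t))$ is multivalued for all small real
$\epsilon\ne0$, and (3) fails. \qed

The same solution obstructs complete integrability. As no Hamiltonian structure
is given in advance, we use the notion of Bogoyavlenskij \cite{Bog}.

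\begin{defi}
A holomorphic vector field $Z_1$ on $\C^m$ is meromorphically integrable if,
for some $k\geq1$, there are commuting meromorphic vector fields
$Z_1,\dots,Z_k$ with common meromorphic first integrals $f_1,\dots,f_{m-k}$,
such that neither $Z_1\wedge\dots\wedge Z_k$ nor
$df_1\wedge\dots\wedge df_{m-k}$ vanishes identically.
\end{defi}

This includes Liouville integrability by meromorphic functions with respect to
any meromorphic Poisson structure.

\begin{thm}
If $\g$ has a simple ideal of rank at least two, then the octonionic Nahm
equations on $\g_\C\otimes V$ are not meromorphically integrable.
\end{thm}
\pf We use the theorem of Morales-Ruiz and Ramis \cite{MR}
\cite[Chapter 4]{Mor}, in the following form. Let $\Gamma$ be a non-constant
complex trajectory of a holomorphic Hamiltonian system, completed by finitely
many equilibria. Suppose that the system is Liouville integrable by functions
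meromorphic near $\Gamma$. Then the differential Galois group of the variational
equation, over the field of meromorphic functions on $\Gamma$, has abelian
identity component.

Assume that (\ref{eq:nahm}) is integrable. Following Ayoul and Zung \cite{AZ},
we lift it to the cotangent bundle. The fibrewise linear functions defined by
the $Z_j$, together with the $f_j$, make the lift Liouville integrable. Take for
$\Gamma$ the line $s\mapsto-s\sigma+h\otimes e_4$ in the zero section. It
consists of the trajectory $X^0$, with $s=1/t$, and the equilibrium $s=0$.

By Proposition \ref{pro:bessel}, the system (\ref{eq:bessel}) is a subsystem of
the variational equation. Its Galois group is thus a quotient of the full one,
and has abelian identity component. This component fixes a line of solutions.
Since $\ddot a=(1-\frac1{4t^2})a$, the logarithmic derivative $R=\dot a/a$
corresponding to this line satisfies
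$$\dot R+R^2=1-\frac1{4t^2},$$
and $R$ is algebraic over the field of meromorphic functions of $s$. In
particular $R$ is a convergent Puiseux series in $1/t$.

The leading term of $R$ must be $\pm1$. The difference $\delta$ of two formal
Puiseux solutions $R,R'$ with the same leading term satisfies
$\dot\delta=-(R+R')\delta$, which forces $\delta=0$. So $R$ is one of the two
formal power series solutions $\pm1+O(t^{-2})$. Integrating, we obtain a
solution $a=e^{\pm t}\sum_{k\geq0} a_kt^{-k}$ with $a_0=1$, where the series
converges for large $t$. But the equation for $a$ gives
$$a_{k+1}=\pm\frac{(2k+1)^2}{8(k+1)}\,a_k ,$$
so the series diverges. This is a contradiction. \qed

\section{Moduli spaces of solutions on an interval}

In this last section we consider the analogue of Kronheimer's hyperk\"ahler
metric on $T^*G_\C$ \cite{Kr1}. Put $e_0=1\in\Oc$ and let $I_j$ be left
multiplication by $e_j$. Thus $I_0$ is the identity, and $I_1,\dots,I_7$ are
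anticommuting complex structures. Define $\g$-valued bilinear maps on
$\g\otimes\Oc$ by
$$m_j(\xi\otimes u,\eta\otimes v)=\ip{I_ju}{v}\,[\xi,\eta].$$
The map $m_0$ is skew, and the others are symmetric. Following \cite{He}, let
$\cal M$ be the space of solutions $X:[0,1]\to\g\otimes\Oc$ of
$$\dot X_j+\tfrac12m_j(X,X)=0,\qquad j=1,\dots,7,$$
modulo gauge transformations which are trivial at both ends. In the gauge
$X_0=0$ these are the equations (\ref{eq:nahm}) for $-X$. By \cite{He}, $\cal M$
is a smooth manifold of dimension $8\dim\g$. It carries the quotient $L^2$
metric.

\begin{thm}
Let $\g$ be simple. Every parallel endomorphism of the tangent bundle of
$\cal M$, defined on a connected neighborhood of the zero solution, is scalar.
In particular, the $L^2$ metric is not K\"ahler for any complex structure.
\end{thm}
\pf For small $c\in\g\otimes\Oc$, let $X^c$ be the small solution with
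$X_0\equiv c_0$ and $\int_0^1X_j\,dt=c_j$. These solutions give a chart of
$\cal M$, since the gauge class of $X_0$ is determined by its holonomy. For
$j\geq1$,
$$X^c_j=c_j-\tfrac12(t-\tfrac12)\,m_j(c,c)+O(|c|^3).$$
The derivative $\widetilde Y$ of $X^c$ in the direction $Y$ has
$\widetilde Y_0=Y_0$ and
$\widetilde Y_j=Y_j-(t-\frac12)m_j(c,Y)+O(|c|^2)$, and $\widetilde Y-Y$ has mean
zero.

The infinitesimal gauge action is
$d_Xu=-\dot u\otimes e_0+\sum_{j=0}^7[u,X_j]\otimes e_j$, with $u(0)=u(1)=0$.
Hence $d_X^*\widetilde Y=m_0(c,Y)+O(|c|^2)$ and $d_X^*d_X=-d^2/dt^2+O(|c|)$. So
the projection of $\widetilde Y$ to the gauge orbit has squared norm
$\frac1{12}|m_0(c,Y)|^2+O(|c|^3)$. The metric in our chart is therefore
$$|Y|^2+\frac1{12}\Big(\sum_{j=1}^7|m_j(c,Y)|^2-|m_0(c,Y)|^2\Big)+O(|c|^3).$$
Its first derivatives vanish at $c=0$, and its second derivatives give
$$12R(Y,Z,Z,Y)=3|m_0(Y,Z)|^2+
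\sum_{j=1}^7\big(\ip{m_j(Y,Y)}{m_j(Z,Z)}-|m_j(Y,Z)|^2\big).$$
The curvature tensor with these sectional values is
\begin{eqnarray*}
12R(Y,Z,W,U)&=&\sum_{j=0}^7\big(\ip{m_j(Y,U)}{m_j(Z,W)}-\ip{m_j(Y,W)}{m_j(Z,U)}\big)\\
&&-\,2\ip{m_0(Y,Z)}{m_0(W,U)}.
\end{eqnarray*}
Let $\mathfrak h\subset\so(\g\otimes\Oc)$ be the span of the operators $R(Y,Z)$.

If $\xi_a$ is an orthonormal basis of $\g$, the formula shows that
$\sum_aR(\xi_a\otimes u,\xi_a\otimes v)$ is a fixed non-zero multiple of
$$1\otimes\sum_{j=0}^7I_j(u\wedge v)I_j^{-1}.$$
The operators $I_k$ and $I_kI_l$, with $1\le k\le 7$ and $k<l\le7$, form a basis
of $\so(8)$. The map $\omega\mapsto\sum_{j=0}^7I_j\omega I_j^{-1}$ multiplies
them by $-4$ and $4$ respectively, so it is invertible. Thus
$\mathfrak h\supset1\otimes\so(8)$. Next, the Jacobi identity gives
$$\sum_{b=0}^7R(\xi\otimes e_b,\eta\otimes e_b,\zeta\otimes u,\nu\otimes v)
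=-2\ip uv\ip{[\xi,\eta]}{[\zeta,\nu]},$$
and so $\mathfrak h\supset\ad\g\otimes1$.

At the zero solution, a parallel endomorphism commutes with $\mathfrak h$. Both
$\g$ and $\Oc$ are absolutely irreducible, under $\ad\g$ and $\so(8)$
respectively. The endomorphism is therefore scalar at that point, and hence
throughout its domain. \qed

\noindent{\bf Remark.} Two finer questions are not decided here. Theorem
\ref{thm:traces} classifies the invariant polynomial integrals only in degrees
less than $N$. For a fixed simple Lie algebra of rank at least two, we do not
know whether $\Theta_1,\dots,\Theta_7$ generate all polynomial first integrals.
Also, the last theorem does not exclude complex structures on $\cal M$ for which
the $L^2$ metric is Hermitian but not K\"ahler.

\end{document}
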